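\documentclass[aps,prb,preprint,showkeys,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Magnetic field dependence of the transmission through a three-dimensional array of conducting spheres pinned by friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast a magnetic field $H$ restores the transmission of a photonic crystal made of magnetizable conducting spheres on substrates with dry friction. The measured excess loss falls as $1/H^{2}$. This was ascribed to grain boundaries, since the existing estimate for a single crystal gives $1/H^{4}$. We show that a single crystal also obeys the $1/H^{2}$ law. For a harmonic dipolar lattice that relaxes from a Gaussian random state, we prove upper and lower bounds on the residual density fluctuations, both proportional to $1/H^{2}$ and independent of the sample size. They hold for a slow field ramp and for an overdamped field step. The fluctuations are concentrated at a length that grows linearly with $H$. We then calculate the transmission to second order in the disorder, keeping all multipoles and all orders of multiple scattering. The loss is the sum of a density term and a shear term, whose coefficients are second derivatives of the transmission amplitude of the ordered crystal.
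\end{abstract}

\keywords{photonic bandgap materials, magnetic field, dry friction, density fluctuations, multiple scattering}
\maketitle

\section{Introduction}

The stop band of a photonic crystal depends on the order of its scatterers, so a field that controls the order also controls the transmission. Golosovsky, Neve-Oz, and Davidov \cite{GND} realized this with layers of steel spheres that repel each other in a perpendicular magnetic field and are held back by friction. Their central result relates the transmission $T$ at frequency $f$ to the fluctuations of the area density $\rho$:
\begin{equation}
\ln\frac{T}{T_{ord}}=-B(f)\frac{\av{\delta\rho^{2}}}{\rho^{2}}.\label{old}
\end{equation}
Above 60 Oe both sides were found to fall approximately as $1/H^{2}$.

The theory of Ref.~\cite{GND} consists of estimates. For a single crystal it assumes that the friction forces are correlated over one interparticle distance, and obtains $\av{\delta\rho^{2}}\propto H^{-4}$. The observed exponent is therefore attributed to a polycrystal, with the grain size given by the Larkin-Ovchinnikov argument \cite{LO}. The prefactor $B(f)$ is estimated at two frequencies for dilute Rayleigh scatterers, and the authors ask for a model free of these two restrictions.

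Much has been learned since about waves in correlated disorder \cite{Vynck} and in disordered monolayers \cite{Specular}. Expansions in the particle displacements exist for the quasistatic response of a colloidal crystal \cite{Barabash} and for arrays of independently displaced dipoles \cite{Shahmoon}. Slowly varying surfaces have been treated by a locally uniform approximation with corrections \cite{Perez}. These theories take the disorder as given. On the mechanical side, later experiments with repelling magnetized beads used continuous agitation \cite{Merminod}, and the freezing of long density waves at a finite cooling rate was discussed for vortex lattices \cite{Rumi}. We are not aware of a derivation of the fluctuations that dry friction leaves in a relaxing lattice.

In this work we derive them from the equation of motion, with no assumption about the correlations of the friction forces. We then calculate the prefactor in Eq.~(\ref{old}) for spheres of any size and concentration, and find that the equation needs a second term.

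\section{Model system}

\subsection{Layer of magnetizable spheres with friction}

A layer contains $Z$ spheres with magnetic moments $M\propto H$, displaced by $u_i$ from the sites $R_i$ of a hexagonal lattice of period $b$. The Wigner-Seitz radius is $a=(\pi\rho)^{-1/2}=0.525b$. We impose periodic boundary conditions on a rhombus of side $L$, with $L/b$ odd.

We treat the repulsion $M^{2}/R^{3}$ in the harmonic approximation, as Ref.~\cite{GND} does for the crystalline state. The magnetic force is $-(K/\rho)(Au)_i$, where $K$ is the compression modulus and the matrix $A$ does not depend on the field:
\begin{equation}
A(q)=\frac{\rho M^{2}}{K}\sum_{R\neq0}(1-\cos q\cdot R)\,\nabla\nabla R^{-3}
=q\otimes q+\frac{q^{2}}{10}+O(bq^{3}).\label{A}
\end{equation}
The last form follows from $\nabla\nabla R^{-3}=(15\hat R\otimes\hat R-3)/R^{5}$ by angular averaging, which also gives
\[
K=10\mu=\frac{15}{8}\frac{\zeta\rho M^{2}}{b^{3}},\qquad \zeta=\sum_{R\ne0}(b/R)^{3}=11.034 .
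\]
(The numerical coefficient in the shear modulus $\mu$ differs from that quoted in Ref.~\cite{GND}.) The lattice is stable \cite{Keim}, that is, $cq^{2}\le A(q)\le Cq^{2}$ throughout the Brillouin zone. Here and below $c$ and $C$ are positive constants that may change from line to line. They never depend on the field, the friction, the disorder strength, or $L$.

The equation of motion is
\begin{equation}
m\ddot u_i+\nu\dot u_i+F_{fr}n_i=-\frac{K}{\rho}(Au)_i ,\label{motion}
\end{equation}
where $m\ge0$ is the effective mass, $\nu\ge0$ is a viscous drag, and $F_{fr}$ is the friction force. For a moving sphere $n_i=\dot u_i/|\dot u_i|$, and for a sphere at rest $|n_i|\le1$. Every static state therefore satisfies
\begin{equation}
|(Au)_i|\le\eps,\qquad \eps=\frac{\rho F_{fr}}{K}=0.0626\,\frac{a^{3}}{l_H^{4}}\propto\frac1{H^{2}},\label{static}
\end{equation}
where $l_H=(3M^{2}/16F_{fr})^{1/4}$ is the magnetic length of Ref.~\cite{GND}.

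Brackets denote the average over sites and realizations. We write $\|X\|_p=\av{|X|^{p}}^{1/p}$ and $\|X\|=\|X\|_2$. For a lattice field, $\nabla X$ is the set of nearest-neighbor differences divided by $b$. The spectrum of $X$ is the matrix $S_X(q)=\av{X_qX_q^{\dagger}}/\rho Z$, where $X_q=\sum_iX_ie^{-iq\cdot R_i}$. With $\int_q=(\rho/Z)\sum_{q\neq0}$ taken over the Brillouin zone, the density and shear fluctuations are
\begin{equation}
\frac{\av{\delta\rho^{2}}}{\rho^{2}}=\int_q q\cdot S_u\,q,\qquad
\av{\gamma^{2}}=\int_q q^{2}\tr S_u .\label{variances}
\end{equation}
For long waves $\gamma$ is the difference of the principal strains. We often use $w=A^{1/2}u$, for which $c\|\nabla u\|\le\|w\|\le C\|\nabla u\|$, and the mode count $\int_{q<Q}1\le CQ^{2}$.

\subsection{Preparation of the state}

In the experiment each field is applied to a freshly randomized array. We take the initial velocities to be zero and $u(0)$ to be a statistically homogeneous Gaussian field with zero mean and no $q=0$ component, such that
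\begin{equation}
S_{u(0)}(q)\le\sigma^{2}A^{-1}(q),\qquad q\cdot S_{u(0)}(q)\,q\ge c_0\sigma^{2}.\label{initial}
\end{equation}
The length $\sigma$ measures the initial disorder. The number $c_0>0$ is fixed, and our constants may depend on it. The main example is the equipartition state $S_{u(0)}=\sigma^{2}A^{-1}$, whose long-wave structure factor is $S_0=\rho\sigma^{2}/1.1$.

The field rises monotonically to its final value. Two limits are of special interest. In the \textit{slow ramp} the layer passes through static states, so that $m=\nu=0$ in Eq.~(\ref{motion}). In the \textit{overdamped step} $m=0$, $\nu>0$, and the full field is applied at once.

\subsection{Transmission through the stack}

The stack consists of $N$ statistically independent layers with the same statistics, which for the optical problem we take to have full hexagonal symmetry. The wave is incident normally, below the diffraction threshold of a layer. As in Ref.~\cite{GND}, $T$ is the squared modulus of the averaged transmission amplitude.

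We make two optical assumptions. First, we neglect the coupling of different layers through evanescent Bragg orders. This agrees with the observation that sliding a layer has little effect \cite{GND}. Second, the host absorbs slightly, so that lattice sums converge exponentially and guided waves are damped.

\section{Results}

\subsection{Magnetic field dependence of the fluctuations}

The final state is characterized by the length
\begin{equation}
\xi=(\sigma/\eps)^{1/2}\propto H .\label{xi}
\end{equation}

\textit{Upper bound.} For any $m$, $\nu$ and any monotonic rise of the field,
\begin{equation}
\frac{\av{\delta\rho^{2}}}{\rho^{2}}\le\av{\gamma^{2}}\le C\min(\sigma\eps,\ \eps^{2}L^{2}).\label{upper}
\end{equation}
When $b/\xi\to0$ and $\xi/L\to0$, the bound on the density has an explicit coefficient:
\begin{equation}
\frac{\av{\delta\rho^{2}}}{\rho^{2}}\le\frac{1+o(1)}{\sqrt{2\pi(1.1)^{3}}}\,\sigma\eps\approx0.346\,\sigma\eps .\label{explicit}
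\end{equation}

\textit{Lower bound.} For the slow ramp and for the overdamped step, in the range $b\le\xi\le cL$,
\begin{equation}
c\,\sigma\eps\le\frac{\av{\delta\rho^{2}}}{\rho^{2}}\le\av{\gamma^{2}}\le C\sigma\eps,\qquad \sigma\eps\propto\frac1{H^{2}} .\label{main}
\end{equation}

Thus the exponent is exactly 2, with no logarithmic correction. The single-crystal estimate of Ref.~\cite{GND}, which is of order $(\eps a)^{2}$, is too small by a factor of order $(\xi/a)^{2}$. A $1/H^{4}$ dependence can set in only when $\xi$ reaches a finite fraction of the sample size.

\subsection{Transmission in the weakly disordered state}

Consider an \textit{ordered} stack in which layer $j$ has density $\rho_j$ and is uniformly sheared, with principal stretches $e^{\pm\gamma_j/2}$. Let $\tau\ne0$ be its transmission amplitude averaged over two orthogonal polarizations. To second order in the displacements,
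\begin{equation}
\ln\frac{T}{T_{ord}}=-B_\rho(f)\frac{\av{\delta\rho^{2}}}{\rho^{2}}-B_\gamma(f)\av{\gamma^{2}}+O(\eps^{2}),\label{master}
\end{equation}
\begin{equation}
B_\rho=-\sum_{j=1}^{N}\mathrm{Re}\,\frac{\rho^{2}}{\tau}\frac{\partial^{2}\tau}{\partial\rho_j^{2}},\qquad
B_\gamma=-\sum_{j=1}^{N}\mathrm{Re}\,\frac{1}{\tau}\frac{\partial^{2}\tau}{\partial\gamma_j^{2}} .\label{B}
\end{equation}
The derivatives are taken in the undeformed stack and contain no adjustable parameter. The remainder is $O(H^{-4})$. Its constant depends on the frequency, the stack and the absorption, but not on $L$. Wherever $B_\rho$ and $B_\gamma$ are positive, Eqs.~(\ref{main}) and (\ref{master}) confine the strong-field loss between two positive multiples of $1/H^{2}$.

\section{Modeling}

The origin of Eq.~(\ref{main}) is simple. The initial strain averaged over a distance $l$ is of order $\sigma/l$, and the corresponding force $Au$ is of order $\sigma/l^{2}$. This force overcomes friction for $l<\xi$, so one expects a strain $\sigma/\xi=(\sigma\eps)^{1/2}$ to remain. This argument is not a proof. Friction couples all wavelengths, and spheres set in motion by the short waves might let the long waves relax as well. Our main task is to exclude this.

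We first derive the upper bound, then the lower bound for the two protocols, and finally the transmission.

\subsection{Residual disorder in a layer of magnetizable spheres}

\subsubsection{Relaxation does not amplify fluctuations}

For $m>0$ or $\nu>0$, Eq.~(\ref{motion}) is an evolution equation with a maximal monotone friction term and a Lipschitz force, and has a unique solution \cite{Brezis}. In the slow ramp it reads $-Au=\eps n$. Then $w$ stays in the shrinking convex set defined by Eq.~(\ref{static}), and $-\dot w$ lies in the outward normal cone of this set. This is Moreau's sweeping process, which has a unique Lipschitz solution when the set moves in a Lipschitz way \cite{Moreau}. Its scalar relatives are Bean's critical state \cite{Bean} and the collapsing sandpile \cite{EFG}.

In the ramp, $\dot w$ fixes $\dot u$ up to a uniform velocity. If two choices were possible, every $n_i$ would be a unit vector parallel or antiparallel to their difference. This contradicts $\sum_in_i=0$, since $Z$ is odd. Hence $u$ is unique too.

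Let $y=u-u'$ be the difference of two solutions. The friction law gives $(n_i-n_i')\cdot\dot y_i\ge0$. We multiply the equation for $y$ by $\rho\dot y/K$, use $\dot K\ge0$, and find
\begin{equation}
\frac{d}{dt}\sum_i\Big[\frac{m\rho}{K}|\dot y_i|^{2}+|(A^{1/2}y)_i|^{2}\Big]\le0 .\label{contraction}
\end{equation}
We call a random field $Y$ \textit{admissible} if it is a function of $u(0)$ that commutes with lattice translations, and the map $w(0)\mapsto A^{1/2}Y$ does not increase Euclidean distances. By Eq.~(\ref{contraction}), $u$ is admissible at all times. So is the final state, which exists because a finite energy allows only a finite path against friction.

We now use the Gaussian Poincar\'e inequality \cite{BLM}: a function $X$ of independent standard normal variables satisfies $\mathrm{Var}\,X\le\av{|\mathrm{grad}\,X|^{2}}$. If $X$ has zero mean and Lipschitz constant $\mathcal L$, this gives $\av{X^{2}}\le\mathcal L^{2}$. Applied to $X^{2}$ it then gives $\av{X^{4}}\le5\mathcal L^{4}$.

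By Eq.~(\ref{initial}), the covariance matrix of $w(0)$ does not exceed $\rho\sigma^{2}$. Let $Y$ be admissible. Its Fourier components with $q\neq0$ have zero mean by homogeneity. Applying the inequality to their real and imaginary parts, we obtain
\begin{equation}
S_Y(q)\le\sigma^{2}A^{-1}(q).\label{ceiling}
\end{equation}
Next let $X_q=\Phi(q)(A^{1/2}Y)_q$, with $\Phi(0)=0$. By the Cauchy-Schwarz inequality each component of $X_i$ has $\mathcal L^{2}\le\sigma^{2}\int_q|\Phi|^{2}$. Therefore
\begin{equation}
\|X\|_4^{2}\le C\sigma^{2}\int_q|\Phi(q)|^{2}.\label{fourth}
\end{equation}

\subsubsection{Upper bound}

In a static state, Eqs.~(\ref{ceiling}) and (\ref{static}) give two constraints,
\begin{equation}
0\le S_w(q)\le\sigma^{2},\qquad \int_q\tr(AS_w)\le\eps^{2}.\label{two}
\end{equation}
The first limits the long waves and the second limits the short ones:
\begin{equation}
\int_{q<Q}\tr S_w\le C\sigma^{2}Q^{2},\qquad \int_{q\ge Q}\tr S_w\le\frac{C\eps^{2}}{Q^{2}} .\label{tails}
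\end{equation}
The choice $Q=1/\xi$ yields
\begin{equation}
\|w\|^{2}\le C\sigma\eps=C\sigma^{2}/\xi^{2}.\label{energy}
\end{equation}
Taking for $Q$ the smallest nonzero wavenumber yields $\|w\|^{2}\le C\eps^{2}L^{2}$. This proves Eq.~(\ref{upper}).

To find the coefficient, put $p=A^{-1/2}q$. For any $\lambda>0$, Eq.~(\ref{two}) implies
\[
\frac{\av{\delta\rho^{2}}}{\rho^{2}}=\int_qp\cdot S_w\,p\le\lambda\eps^{2}+\sigma^{2}\int_q\tr(p\otimes p-\lambda A)_+ ,
\]
where the subscript denotes the positive part. The integrand vanishes for $q^{2}>C/\lambda$. For $\lambda\sim\xi^{2}$ and $b\ll\xi\ll L$ we may thus use the long-wave form of Eq.~(\ref{A}), and the sum becomes
\[
\int\frac{d^{2}q}{(2\pi)^{2}}\Big(\frac1{1.1}-1.1\lambda q^{2}\Big)_+=\frac{1}{8\pi(1.1)^{3}\lambda}.
\]
Minimization over $\lambda$ gives Eq.~(\ref{explicit}).

\subsubsection{Long waves cannot be erased by short displacements}

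From now on $b\le\xi\le cL$. Let $X^{<}$ be the part of a field $X$ with $q<1/\xi$, including $q=0$. Equation~(\ref{initial}) gives $\|\nabla u^{<}(0)\|\le C\sigma/\xi$. We prove the following criterion.

\textit{If $Y$ is admissible and}
\begin{equation}
\|\nabla Y\|\le C\sigma/\xi,\qquad \av{|Y-u^{<}(0)|}\le C\sigma,\label{criterion}
\end{equation}
\textit{then $\int_qq\cdot S_Y\,q\ge c\,\sigma\eps$.}

The idea is that smoothing a planar random density over a range of scales $\Lambda$ requires displacements of order $\sigma\sqrt{\ln\Lambda}$. This is familiar from optimal matching \cite{AKT}.

Put $W=Y-u^{<}(0)$, so that $W/2$ is admissible. Since $\|W-W^{<}\|\le C\xi\|\nabla W\|\le C\sigma$, we have $\av{|W^{<}|}\le C\sigma$. Fix $\Lambda\ge2$. For a lattice vector with $|R|\le C\Lambda\xi$, consider the increment $X_i=W^{<}(R_i+R)-W^{<}(R_i)$. It obeys $\|X\|_1\le C\sigma$, and Eq.~(\ref{fourth}) gives
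\[
\|X\|_4^{2}\le C\sigma^{2}\int_{q<1/\xi}\min(R^{2},q^{-2})\le C\sigma^{2}\ln\Lambda .
\]
By H\"older's inequality,
\[
2\int_{q<1/\xi}(1-\cos q\cdot R)\tr S_W=\|X\|^{2}\le\|X\|_1^{2/3}\|X\|_4^{4/3}\le C\sigma^{2}(\ln\Lambda)^{2/3}.
\]
We average over $R$ in a rhombus of side $l$. The mean of $\cos q\cdot R$ is at most $C/ql$. If $l$ is a suitable fixed multiple of $\Lambda\xi$, this is below $1/2$ in the band $1/\Lambda\xi<q<1/\xi$. Hence
\[
\int_{band}\tr S_W\le C\sigma^{2}(\ln\Lambda)^{2/3}.
\]
On the other hand, Eq.~(\ref{initial}) gives $\int_{band}\hat q\cdot S_{u(0)}\hat q\ge c\sigma^{2}\ln\Lambda$, provided $L\ge C\Lambda\xi$. By the triangle inequality,
\[
\Big(\int_{band}\hat q\cdot S_Y\,\hat q\Big)^{1/2}\ge\sigma\big[c(\ln\Lambda)^{1/2}-C(\ln\Lambda)^{1/3}\big].
\]
We choose for $\Lambda$ a constant so large that the bracket exceeds 1. Then $\int_qq\cdot S_Y\,q\ge\sigma^{2}/\Lambda^{2}\xi^{2}=\sigma\eps/\Lambda^{2}$, as claimed.

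\subsubsection{Overdamped field step}

After rescaling time, Eq.~(\ref{motion}) reads $\dot u=-Au-\eps n$. At the moment $t_*=\xi^{2}$,
\[
u(t_*)=e^{-t_*A}u(0)-\eps\int_0^{t_*}e^{-(t_*-t)A}n(t)\,dt .
\]
The norm of the second term is at most $\eps t_*=\sigma$. For the first term,
\[
\|e^{-t_*A}u(0)-u^{<}(0)\|^{2}\le C\sigma^{2}\Big[\int_{q<1/\xi}\xi^{4}q^{2}+\int_{q\ge1/\xi}q^{-2}e^{-c\xi^{2}q^{2}}\Big]\le C\sigma^{2}.
\]
The operator $A^{1/2}e^{-tA}$ has norm at most $t^{-1/2}$, so the same representation gives
\[
\|w(t_*)\|\le C\sigma\Big(\int_qe^{-c\xi^{2}q^{2}}\Big)^{1/2}+2\eps\xi\le C\sigma/\xi .
\]
The remaining energy limits the remaining path, as in the coarsening bounds of Kohn and Otto \cite{KO}:
\[
\int_{t_*}^{\infty}\av{|\dot u|}\,dt\le\frac{\|w(t_*)\|^{2}}{2\eps}\le C\sigma .
\]
These estimates and Eq.~(\ref{energy}) show that $Y=u(\infty)$ satisfies Eq.~(\ref{criterion}). This proves Eq.~(\ref{main}) for the step.

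\subsubsection{Slow field ramp}

Here the energy balance allows a path of order $\sigma$ for \textit{each} doubling of the field, which is too much for Eq.~(\ref{criterion}). We therefore compare two layers. One starts from $u(0)$, the other from $u'(0)=u(0)-2u^{<}(0)$. The two Gaussian states have the same statistics and differ only in the sign of the long waves. We shall show that the two layers move almost identically.

The field $Y=(u-u')/2$ is admissible, and $Y(0)=u^{<}(0)$. By Eq.~(\ref{contraction}), at all times
\begin{equation}
\|w-w'\|\le C\sigma/\xi .\label{close}
\end{equation}
The triangle inequality gives $\int_qq\cdot S_Y\,q\le\av{\delta\rho^{2}}/\rho^{2}$. By the criterion, it remains to prove that in the final state
\begin{equation}
\av{|Y-Y(0)|}\le C\sigma.\label{goal}
\end{equation}
Below, $\xi$ keeps its final value, while $\eps$ and $l=(\sigma/\eps)^{1/2}$ denote the current values. We use $s=-\ln\eps$ as time and put $v=du/ds$.

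\textit{(i) Strain rate.} Let $w_1$, $w_2$ be the states at $\eps_1$ and at $\eps_2=\lambda\eps_1<\eps_1$. A layer started at $\eps_1$ from the state $\lambda w_1$ stays at rest until $\eps_2$. Equation~(\ref{contraction}) then gives $|w_2-\lambda w_1|\le(1-\lambda)|w_1|$ in the Euclidean norm, so $|w_2-w_1|\le2(1-\lambda)|w_1|$. (This use of homogeneity is due to B\'enilan and Crandall \cite{BC}.) With Eq.~(\ref{energy}),
\begin{equation}
\|\nabla v\|\le C\|dw/ds\|\le C\sigma/l .\label{rate}
\end{equation}

\textit{(ii) Friction forces cancel over distances larger than $l$.} For $l\ge b/2$ and any random vector field $\psi$,
\begin{equation}
|\av{n\cdot\psi}|\le C\,l\,\|\nabla\psi\|_{4/3}.\label{test}
\end{equation}
To see this, let a bar denote the average over a centered rhombus of $J\times J$ sites, with $J$ odd and $l\le Jb\le5l$. Then $\av{n\cdot\psi}=\av{n\cdot(\psi-\bar\psi)}+\av{\bar n\cdot\psi}$. Since $|n_i|\le1$, the first term is at most $Cl\av{|\nabla\psi|}$.

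The field $n=-A^{1/2}w/\eps$ has no $q=0$ component. The second term thus equals $\av{X\cdot\nabla\psi}$, where $X=\nabla(\nabla^{\dagger}\nabla)^{-1}\bar n$. The multiplier that produces $X$ from $w$ is bounded by $C/\eps$ times the form factor of the rhombus, and the squared form factor integrates to $\rho/J^{2}$. Equation~(\ref{fourth}) gives $\|X\|_4\le C\sigma/\eps l=Cl$. H\"older's inequality completes the proof of Eq.~(\ref{test}).

\textit{(iii) Velocity.} Take $\psi=v|v|^{1/3}$ in Eq.~(\ref{test}). The friction law gives $n\cdot\psi=|v|^{4/3}$, and H\"older's inequality gives $\|\nabla\psi\|_{4/3}\le C\|v\|_{4/3}^{1/3}\|\nabla v\|$. These norms are finite, because $\eps\sum_i|v_i|=-w\cdot dw/ds\le2|w(0)|^{2}$. Using Eq.~(\ref{rate}), we find
\begin{equation}
\|v\|_{4/3}\le C\sigma .\label{velocity}
\end{equation}

\textit{(iv) Both layers move in the same direction.} Divide the ramp into stages in which $l$ grows from $l_k/2$ to $l_k=2^{-k}\xi$, keeping those with $l_k\ge b$. For stage $k$ put
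\[
\eta_k=\max(l_k/\xi,\ b/l_k)\le1 .
\]
Divide this stage into $1/h$ equal steps of $s$, where $1/h$ is the least integer not smaller than $\eta_k^{-1/2}$. Then $h^{2}\le\eta_k\le4h^{2}$.

Consider one step, from $\eps_1$ to $\eps_2$. Write the displacements of the two layers during the step as $\sigma hV$ and $\sigma hV'$, and put $D=V'-V$. Equations~(\ref{velocity}), (\ref{rate}) and (\ref{close}) give, respectively,
\begin{equation}
\|V\|_{4/3}+\|V'\|_{4/3}\le C,\qquad l_k\big(\|\nabla V\|+\|\nabla V'\|\big)\le C,\qquad l_k\|\nabla D\|\le Ch .\label{V}
\end{equation}
Let $n$ and $n'$ refer to the end of the step. The energy balance and the relation $\eps_2n=-A^{1/2}w_2$ give
\[
\eps_2\sigma h\av{|V|}\le\tfrac12\big(\|w_1\|^{2}-\|w_2\|^{2}\big),\qquad
\eps_2\sigma h\av{n\cdot V}=\av{w_2\cdot(w_1-w_2)} .
\]
We subtract these and use Eq.~(\ref{rate}):
\[
\av{|V|-n\cdot V}\le\frac{\|w_2-w_1\|^{2}}{2\eps_2\sigma h}\le Ch .
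\]
The same holds for $V'$ and $n'$. Moreover, by Eq.~(\ref{close}),
\[
|\av{(n'-n)\cdot V'}|\le\frac{\|w_2-w_2'\|\,\|w_2'-w_1'\|}{\eps_2\sigma h}\le\frac{Cl_k}{\xi}\le Ch .
\]
Therefore the nonnegative quantity $g=|V|+|V'|-n\cdot(V+V')$ satisfies
\begin{equation}
\av{g}\le Ch .\label{g}
\end{equation}

\textit{(v) Both layers move by the same distance.} The difference $D$ is nearly uniform and nearly parallel to $\pm n$, whereas $n$ averages to zero. We now show that this forces $D$ to be small.

Put $\varphi=|V'|-|V|$. At every site,
\begin{equation}
|n\cdot D-\varphi|\le g,\qquad
|D|^{2}-\varphi^{2}=(|V|+|V'|)^{2}-|V+V'|^{2}\le2(|V|+|V'|)\,g .\label{pointwise}
\end{equation}
Let $\delta=h^{1/20}$. Call a site \textit{bad} if $|D|>\delta$ and, in addition, $|\varphi|<|D|/2$ or $g>\delta/4$. In the first case $(|V|+|V'|)g>3\delta^{2}/8$. By the Markov and Cauchy-Schwarz inequalities, the probability of a bad site is
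\[
P_{bad}\le\frac{C}{\delta}\Big[\av{|V|+|V'|}^{1/2}\av{g}^{1/2}+\av g\Big]\le\frac{Ch^{1/2}}{\delta}.
\]
We use the test field $\psi=\chi_1(D)\chi_2(\varphi)$, where
\[
\chi_1=\frac{D}{|D|}\min\Big[1,\Big(\frac{|D|}{\delta}-1\Big)_+\Big],\qquad
\chi_2=\max\Big[-1,\min\Big(1,\frac{2\varphi}{\delta}\Big)\Big].
\]
Both functions are bounded by 1 and have Lipschitz constants at most $2/\delta$. At a site that is not bad and has $|D|>\delta$, we have $\chi_2=\mathrm{sign}\,\varphi$. There Eq.~(\ref{pointwise}) gives $n\cdot\psi\ge|\chi_1|(|\varphi|-g)/|D|\ge|\chi_1|/4$. Hence
\begin{equation}
\mathrm{Prob}(|D|\ge2\delta)\le4\av{n\cdot\psi}+5P_{bad}.\label{prob}
\end{equation}

To estimate $\nabla\psi$, label the ends of a bond so that $|\chi_{1i}|\le|\chi_{1j}|$, and write
\[
\psi_i-\psi_j=(\chi_{1i}-\chi_{1j})\chi_{2j}+\chi_{1i}(\chi_{2i}-\chi_{2j}).
\]
The last term can be nonzero only if $|D|>\delta$ at both ends and $\chi_{2i}\ne\chi_{2j}$. Then one end is bad, or else $|\varphi_i-\varphi_j|>\delta$. Equation~(\ref{V}) gives $l_k\|\nabla\varphi\|\le C$, so the latter event has probability at most $C(b/l_k\delta)^{2}\le Ch^{4}/\delta^{2}$. Altogether the last term is present with probability at most $Ch^{1/2}/\delta$. H\"older's inequality now yields
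\[
l_k\|\nabla\psi\|_{4/3}\le\frac{Cl_k}{\delta}\Big[\|\nabla D\|+\|\nabla\varphi\|\Big(\frac{h^{1/2}}{\delta}\Big)^{1/4}\Big]\le Ch^{1/8}\delta^{-5/4}=Ch^{1/16}.
\]
Equations~(\ref{test}) and (\ref{prob}) give $\mathrm{Prob}(|D|\ge2\delta)\le Ch^{1/16}$. Finally,
\begin{equation}
\av{|D|}\le2\delta+\|D\|_{4/3}\,\mathrm{Prob}(|D|\ge2\delta)^{1/4}\le Ch^{1/64}.\label{D}
\end{equation}

\textit{(vi) Summation.} One step changes $Y$ by $-\sigma hD/2$. By Eq.~(\ref{D}), the $1/h$ steps of stage $k$ contribute at most $C\sigma\eta_k^{1/128}$ to $\av{|Y-Y(0)|}$. The numbers $\eta_k$ decrease geometrically from both ends of the interval $b\le l_k\le\xi$, so the sum over all stages is at most $C\sigma$.

In the part of the ramp that precedes these stages, $\eps\ge\sigma/b^{2}$. The mean path of each layer there is at most $\|w(0)\|^{2}b^{2}/2\sigma\le\rho b^{2}\sigma$. This proves Eq.~(\ref{goal}), and with it Eq.~(\ref{main}) for the ramp.

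\subsection{Electrodynamics of the multilayer with weak in-plane disorder}

At fixed $\xi$ and $L$ the displacements in either protocol are exactly proportional to $\sigma$. We expand the transmission to order $\sigma^{2}$. Products of displacements from different layers average to zero, so we may deform one layer at a time. The other layers then act as laterally uniform mirrors.

\subsubsection{Expansion in the displacements}

Let $p_i$ be the column of all electric and magnetic multipole amplitudes of the sphere at $r_i=R_i+u_i$ in layer $j$. The multiple-scattering equations and the transmitted amplitude are
\begin{equation}
\hat\alpha^{-1}p_i-\sum_{i'}G(r_i-r_{i'})\,p_{i'}=e,\qquad
\tau[u]=\tau_{bg}+\frac{\rho}{Z}\sum_i\beta\,p_i .\label{ms}
\end{equation}
Here $\hat\alpha$ is the Mie matrix of a sphere and $\tau_{bg}$ is the amplitude with layer $j$ removed. The propagator $G$ includes reflections from the mirrors, and only these for $i'=i$. At normal incidence the exciting column $e$ and the radiating row $\beta$ do not depend on $r_i$. The average over two polarizations is implied.

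For the perfect lattice, the inverse of the operator in Eq.~(\ref{ms}) is
\[
\mathcal R(q)=\Big[\hat\alpha^{-1}-\sum_RG(R)e^{-iq\cdot R}\Big]^{-1}.
\]
Let $G_1$ and $G_2$ be the terms of first and second order in the Taylor series of $G$ in $u_i-u_{i'}$. The first-order change of $\tau[u]$ vanishes, since $\sum_i[u(R_i)-u(R_i-R)]=0$. The second-order change of the inverse operator is $\mathcal R(G_2+G_1\mathcal RG_1)\mathcal R$. Averaging it, we obtain
\begin{equation}
\av{\delta\tau_j}=\int_q\sum_{\mu,\nu}S_u^{\mu\nu}(q)\,\Xi_{\mu\nu}(q),\label{second}
\end{equation}
\begin{equation}
\Xi_{\mu\nu}=\rho\,\beta\mathcal R(0)\Big[\sum_R(1-\cos q\cdot R)\,\partial_\mu\partial_\nu G-\Gamma_\mu\mathcal R(q)\Gamma_\nu\Big]\mathcal R(0)\,e,\label{Xi}
\end{equation}
where $\mu,\nu$ are Cartesian indices and $\Gamma_\mu=\sum_R(1-e^{-iq\cdot R})\partial_\mu G$. We used the inversion symmetry of the ensemble, which makes $S_u$ real, symmetric and even in $q$.

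Owing to the absorption, $\Xi(q)$ is smooth on the whole Brillouin zone. Its expansion starts with a term $\Xi^{(2)}$ quadratic in $q$, and the odd terms cancel in Eq.~(\ref{second}). Replacing $\Xi$ by $\Xi^{(2)}$ thus causes an error of at most a constant times
\[
\int_qq^{4}\tr S_u\le C\av{|Au|^{2}}\le C\eps^{2}.
\]
The friction threshold itself controls the error of the long-wave approximation.

\subsubsection{Relation to the ordered crystal}

We identify $\Xi^{(2)}$ by the method of long waves \cite{BH}. Take a real vector $U$ and deform the lattice uniformly, $R\to R+U(q\cdot R)$. The amplitude per sphere becomes
\[
\beta p=\beta\Big[\hat\alpha^{-1}-\sum_RG\big(R+U(q\cdot R)\big)\Big]^{-1}e .
\]
Its second-order part is
\[
\beta\mathcal R(0)\Big[\tfrac12\sum_R(q\cdot R)^{2}(U\cdot\nabla)^{2}G+G'\mathcal R(0)G'\Big]\mathcal R(0)e,\qquad
G'=\sum_R(q\cdot R)(U\cdot\nabla)G .
\]
Since $U\cdot\Gamma=iG'+O(q^{2})$, this equals $U\cdot\Xi^{(2)}U/\rho$.

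The same deformation changes the density to $\rho_j=\rho/(1+\theta)$, where $\theta=q\cdot U$, and produces a shear with $\gamma_j^{2}=q^{2}U^{2}$ to leading order. The polarization average $\tau$ is unchanged by a rotation of the layer. The sixfold symmetry forbids terms linear in the shear and makes the quadratic term isotropic. From $\tau=\tau_{bg}+\rho_j\beta p$ we get
\[
\rho\,\beta p=(1+\theta)\Big[\tau\Big(\frac{\rho}{1+\theta},\gamma_j\Big)-\tau_{bg}\Big].
\]
The first derivative of $\tau$ cancels in the second-order part of the right side, leaving
\begin{equation}
U\cdot\Xi^{(2)}U=\frac{\rho^{2}}{2}\frac{\partial^{2}\tau}{\partial\rho_j^{2}}(q\cdot U)^{2}+\frac12\frac{\partial^{2}\tau}{\partial\gamma_j^{2}}\,q^{2}U^{2}.\label{longwave}
\end{equation}
We insert this into Eq.~(\ref{second}) and use Eq.~(\ref{variances}). To this order $\ln(T/T_{ord})=2\,\mathrm{Re}\sum_j\av{\delta\tau_j}/\tau$, which gives Eqs.~(\ref{master}) and (\ref{B}).

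\subsubsection{Antigap and midgap}

With $\tau=|\tau|e^{i\phi}$, the density coefficient reads
\begin{equation}
B_\rho=\rho^{2}\sum_j\Big[\Big(\frac{\partial\phi}{\partial\rho_j}\Big)^{2}-\frac1{|\tau|}\frac{\partial^{2}|\tau|}{\partial\rho_j^{2}}\Big].\label{Brho}
\end{equation}
The antigap formula of Ref.~\cite{GND} is the first term, with $\phi$ replaced by the single-pass phase. The midgap formula is a part of the second term. Indeed, in a quarter-wave stack $|\tau|$ is inversely proportional to the admittance $\mathcal Y$ of each layer. The second term in the bracket is then $\mathcal Y''/\mathcal Y-2(\mathcal Y'/\mathcal Y)^{2}$, of which Ref.~\cite{GND} keeps only $\mathcal Y''/\mathcal Y$. The omitted part is negative, so weak disorder can raise the transmission inside the gap, as is known for one-dimensional systems \cite{Freilikher}. Equation~(\ref{Brho}) applies equally to the stop band edges and to a stack with a planar defect.

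\subsubsection{Magnitude of the shear term}

To see that $B_\gamma$ does not vanish, take one layer of ideally conducting spheres of radius $r$ in the dipole approximation, at small free-space wavenumber $k_0$. For a principal polarization,
\[
\tau=\frac1{1-i\kappa_E}+\frac1{1-i\kappa_H}-1,\qquad \kappa=\frac{2\pi k_0\rho\,\alpha}{1-\alpha\Sigma},
\]
where $\alpha_E=r^{3}$, $\alpha_H=-r^{3}/2$, and $\Sigma$ is an eigenvalue of $\sum_{R\ne0}(3\hat R\otimes\hat R-1)/R^{3}$. Without shear, $\Sigma=\Sigma_0=\zeta/2b^{3}\propto\rho^{3/2}$. Angular averaging shows that shear splits the eigenvalues as $\Sigma_0(1\mp3\gamma/4)$ and shifts their mean to $\Sigma_0(1+3\gamma^{2}/16)$.

To order $k_0^{2}$, both coefficients in Eq.~(\ref{B}) take the form
\[
B=2\kappa_E'^{\,2}+2\kappa_H'^{\,2}+(\kappa_E-\kappa_H)(\kappa_E''-\kappa_H''),
\]
where primes denote derivatives with respect to $\delta\rho/\rho$ or $\gamma$. With $x=\alpha\Sigma_0/(1-\alpha\Sigma_0)$,
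\begin{align*}
\text{density:}&\quad \kappa'/\kappa=1+\tfrac32x, &\kappa''/\kappa&=\tfrac{15}{4}x+\tfrac92x^{2};\\
\text{shear:}&\quad \kappa'/\kappa=\mp\tfrac34x, &\kappa''/\kappa&=\tfrac38x+\tfrac98x^{2}.
\end{align*}
At the packing $r/a=0.73$ of Ref.~\cite{GND} we have $x_E=0.451$, $x_H=-0.134$ and $\kappa_H/\kappa_E=-0.298$. This gives $B_\rho\approx9\kappa_E^{2}$ and $B_\gamma\approx0.7\kappa_E^{2}$. The shear coefficient is the smaller one, but the lattice is soft in shear. For long waves in equipartition the shear variance is 12 times the density variance, and the two terms of Eq.~(\ref{master}) are then about equal. Reference~\cite{GND} mentions the influence of shear on the local field but leaves it out of Eq.~(\ref{old}).

\section{Comparison to experiment}

\subsection{Field dependence of the disorder}

The diffuse intensity in the Fourier images of Ref.~\cite{GND} follows $1/H^{2}$ above a crossover at 50--60 Oe. This agrees with Eq.~(\ref{main}). Grain boundaries are seen in that experiment and may contribute, but the exponent alone is not evidence that they dominate.

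For the equipartition state, Eqs.~(\ref{xi}) and (\ref{explicit}) become
\begin{equation}
\xi\approx5.4\,S_0^{1/4}\frac{l_H^{2}}{a},\qquad
\frac{\av{\delta\rho^{2}}}{\rho^{2}}\lesssim0.040\,S_0^{1/2}\Big(\frac{a}{l_H}\Big)^{4}.\label{numbers}
\end{equation}
The value of $S_0$ was not measured. For illustration, take $S_0=0.01$--$0.1$ and identify the crossover with $l_H=a$. Then $\xi$ grows from 2--3$a$ at the crossover to 9--16$a$ at 290 Oe, while the container radius is about $20a$. The lengths are in the required order, but they are not separated well enough to test the coefficient.

\subsection{Transmission}

The measured loss at 46.3 GHz and the diffuse intensity collapse on one curve \cite{GND}. By Eq.~(\ref{main}), the density and shear variances stay within a fixed factor of each other, so this collapse is consistent with Eq.~(\ref{master}). The prefactor extracted from it is the combination
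\[
B=B_\rho+B_\gamma\frac{\rho^{2}\av{\gamma^{2}}}{\av{\delta\rho^{2}}},
\]
which depends on how the state was prepared. Both variances can be found from the particle images, and both coefficients from a unit-cell calculation. Equation~(\ref{master}) can thus be tested without fitting. We have not carried out this test.

\section{Discussion and Conclusions}

Our mechanism differs from collective pinning \cite{LO}, where the random forces belong to the substrate. Dry friction on a uniform substrate has no randomness of its own. Its direction is set by the motion, and the disorder that remains is the long-wave part of the initial disorder. By Eqs.~(\ref{main}) and (\ref{tails}), the share of the variance below a wavenumber $Q$ is at most $C(Q\xi)^{2}$, and the share above it is at most $C(Q\xi)^{-2}$. Unlike the freezing of a cooled vortex lattice \cite{Rumi}, this memory persists for an arbitrarily slow ramp.

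Two measurements can distinguish this picture from the grain-boundary model of Ref.~\cite{GND}. The characteristic length grows as $H$, whereas the grain size grows as $H^{2}$. The residual variance scales as $S_0^{1/2}$, whereas the grain-boundary estimate does not depend on the initial state.

Our results have the following limits. The mechanical bounds concern a harmonic lattice, so they do not describe dislocations or the amorphous state at weak field. The lower bound is not proved for motion with inertia. Its constants are far from optimal, so it fixes the exponent and not the amplitude, and we have not shown that $H^{2}\av{\delta\rho^{2}}$ tends to a limit. Equation~(\ref{master}) is the leading order in the disorder, and its range narrows near a sharp resonance.

In summary, dry friction leaves density fluctuations of order $\sigma\rho F_{fr}/K\propto1/H^{2}$ in a single-crystal layer of magnetizable spheres, at a length scale proportional to $H$. Their effect on the transmission, together with that of the accompanying shear, is determined by the ordered crystal through Eqs.~(\ref{master}) and (\ref{B}).

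\end{document}
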